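\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\renewcommand{\labelenumi}{{\rm\bf\Roman{enumi}.}}
\newcommand{\Ri}{{\bf R}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Gv}{\Gamma_{\rm vis}}
\newcommand{\GJ}{\Gamma_{\!J}}
\newcommand{\ch}{{\cal H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Bessel capacity and uniqueness of diffusion\\[2mm] on rough domains}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Omega\subset\Ri^d$ be a domain with boundary $\Gamma$. We study the form $h_0(\varphi)=\int\nabla\varphi\cdot C\nabla\varphi$ on $C_c^\infty(\Omega)$, where $C$ is bounded, measurable and comparable near $\Gamma$ to $d_\Gamma^{\,\delta}I$ with $0\le\delta<2$. On every domain, $h_0$ is Markov unique if the Bessel capacity $\Capa_{1-\delta/2,2}(\Gamma)$ vanishes, and it is $L_p$-unique, $1<p<\infty$, if $\Capa_{2-\delta,p}(\Gamma)$ vanishes. On John domains both conditions are also necessary. No regularity of $\Gamma$ is assumed.

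If $\Gamma$ is Ahlfors $s$-regular and, when $s\ge d-1$, a John condition holds near one boundary point, it follows that $h_0$ is $L_p$-unique exactly when $\delta\ge2-(d-s)/p$. The case $p=1$ contains the theorem of Lehrb\"ack and Robinson. The case $p=2$ is the criterion for essential self-adjointness proposed by Robinson. An example shows that the John condition cannot be omitted.
\end{abstract}

\section{Introduction}\label{S1}

A diffusion which slows down sufficiently near the boundary of its domain is determined without any boundary condition. The amount of slowing required depends on the size of the boundary and on the space in which the evolution takes place. We show that for coefficients which vanish like a power of the distance to the boundary the relevant measure of size, on each $L_p$-space, is a classical Bessel capacity.

Let $\Omega\ne\Ri^d$ be a domain with boundary $\Gamma$. We write $d_A$ for the Euclidean distance to a set $A$, $B(x\,;r)$ for the open ball and $\Omega_{z,R}=\Omega\cap B(z\,;R)$. All functions are real. Throughout, $C=(c_{kl})$ is a symmetric matrix with entries in $L_\infty(\Omega)$ which is bounded below by a positive multiple of $I$ on each compact subset of $\Omega$. Set
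\[
\Theta(\varphi,\psi)=\nabla\varphi\cdot C\nabla\psi\;,\qquad h(\varphi,\psi)=\int_\Omega\Theta(\varphi,\psi)\;,
\]
and abbreviate $\Theta(\varphi)=\Theta(\varphi,\varphi)$, $h(\varphi)=h(\varphi,\varphi)$ and $\|\varphi\|_N^2=h(\varphi)+\|\varphi\|_2^2$. Let $h_0$ be the restriction of $h$ to $C_c^\infty(\Omega)$ and $h_D$ its closure. Let $h_N$ be the restriction of $h$ to $\{\varphi\in W^{1,2}_{\rm loc}(\Omega):\|\varphi\|_N<\infty\}$. Both $h_D$ and $h_N$ are Dirichlet forms, and $h_0$ is called \emph{Markov unique} if $h_D=h_N$ (see \cite{RS}, \cite{LR}).

By a \emph{solution} we mean a function $u\in W^{1,2}_{\rm loc}(\Omega)$ with $h(u,\varphi)+(u,\varphi)=0$ for all $\varphi\in C_c^\infty(\Omega)$. Let $p\in[1,\infty\rangle$, and let $q$ always denote the conjugate exponent. We call $h_0$ \emph{$L_p$-unique} if the only solution in $L_q(\Omega)$ is zero. For $p=1$ this is the same as Markov uniqueness (Lemma~\ref{lmark}).

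If the $c_{kl}$ are locally Lipschitz in $\Omega$ this is the usual notion. Indeed $H_0=-\operatorname{div}(C\nabla)$ then acts on $C_c^\infty(\Omega)$, and the $L_q$-functions which annihilate the range of $I+H_0$ lie in $W^{1,2}_{\rm loc}(\Omega)$ by elliptic regularity (\cite{BKR}, Section~2). So $L_p$-uniqueness says that this range is dense in $L_p(\Omega)$, or equivalently that exactly one extension of $H_0$ generates a continuous semigroup on $L_p(\Omega)$ \cite{Ebe}. In particular $L_2$-uniqueness is essential self-adjointness of $H_0$.

Our degeneracy condition is that of \cite{LR}. There is a $\delta\ge0$, and for each bounded $V\subset\Ri^d$ there are $a,b>0$, such that
\begin{equation}\label{edeg}
a\,d_\Gamma^{\,\delta}\,I\le C\le b\,d_\Gamma^{\,\delta}\,I\qquad\mbox{almost everywhere on }\Omega\cap V.
\end{equation}
We call $\Gamma$ \emph{Ahlfors $s$-regular} if $\ch^s(\Gamma\cap B(x\,;r))$ is comparable to $r^s$, uniformly for $r\le1$ and for $x$ in each bounded subset of $\Gamma$. The set $\Omega_{z,R}$ is \emph{$\Omega$-uniform} if, for some $\sigma\ge1$, any two of its points $x,y$ are joined in $\Omega$ by a curve of length at most $\sigma|x-y|$ whose points $w$ satisfy $\sigma\,d_\Gamma(w)\ge|w-x|\wedge|w-y|$.

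Lehrb\"ack and Robinson (\cite{LR}, Theorem~1.1) proved that Markov uniqueness is equivalent to $\delta\ge2-(d-s)$. They assumed that $\Gamma$ is Ahlfors $s$-regular and, if $s\ge d-1$, that $\Omega_{z,R}$ is $\Omega$-uniform for some $z\in\Gamma$ and $R>0$. Robinson \cite{Rob1} then proposed $\delta\ge2-(d-s)/p$ as the corresponding condition for $L_p$-uniqueness, while warning that features of $\Gamma$ finer than its dimension were likely to matter.

The subsequent results known to us concern $p=2$ and regular coefficients. For Lipschitz coefficients asymptotic to a scalar multiple of $d_\Gamma^{\,\delta}I$, the strict inequality is sufficient on $C^2$-domains, $C^{1,1}$-domains, convex domains and complements of convex sets, and $\delta\ge3/2$ is necessary in the codimension one cases \cite{Rob1}, \cite{Rob3}. Nenciu and Nenciu \cite{NN1}, \cite{NN2} obtained related criteria for smooth boundaries. On uniform domains with Ahlfors regular boundary, \cite{Rob2} gives self-adjointness above a threshold which depends on a Hardy constant and can be arbitrarily close to $2$.

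We replace the dimension by a capacity. Let $G_\alpha$ be the kernel of $(I-\Delta)^{-\alpha/2}$ on $\Ri^d$ and, for $p>1$, let
\[
\Capa_{\alpha,p}(E)=\inf\{\|f\|_p^p: f\ge0,\ G_\alpha*f\ge1\mbox{ on }E\}\;.
\]
For $\delta\in[0,2\rangle$ we say that $E\subset\Ri^d$ is \emph{$(\delta,p)$-null} if
\[
\Capa_{1-\delta/2,\,2}(E)=0\quad\mbox{when }p=1\;,\qquad \Capa_{2-\delta,\,p}(E)=0\quad\mbox{when }p>1\;.
\]

We replace uniformity by a twisted cone condition. For $\sigma\ge1$ let $J_\sigma$ consist of those $x\in\Omega$ from which there is a path in $\Omega$ that ends at distance $\sigma^{-1}$ from $x$ and whose points $w$ satisfy $\sigma\,d_\Gamma(w)\ge|w-x|$. The sets $J_\sigma$ increase with $\sigma$. Define the \emph{visible part} and the \emph{John part} of the boundary by
\[
\Gv=\bigcup_{\sigma\ge1}\Gamma\cap\overline{J_\sigma}\;,\qquad
\GJ=\{z\in\Gamma:\Omega_{z,R}\subseteq J_\sigma\mbox{ for some }R,\sigma\}\;.
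\]
Then $\GJ$ is relatively open in $\Gamma$ and $\GJ\subseteq\Gv$. For a John domain, and so for a uniform domain, $\GJ=\Gamma$.

\begin{thm}\label{tmain}
Let $\Omega\neq\Ri^d$ be any domain and $p\in[1,\infty\rangle$. Assume $(\ref{edeg})$ with $\delta\in[0,2\rangle$.
\begin{enumerate}
\item If $\Gamma$ is $(\delta,p)$-null then $h_0$ is $L_p$-unique. Only the upper bound in $(\ref{edeg})$ is needed for this.
\item If $h_0$ is Markov unique then $\Gv$ is $(\delta,1)$-null.
\item If $h_0$ is $L_p$-unique then $\GJ$ is $(\delta,p)$-null.
\end{enumerate}
Hence if $\Omega$ is a John domain, or more generally if $\Gamma\backslash\GJ$ is $(\delta,p)$-null, then $h_0$ is $L_p$-unique if and only if $\Gamma$ is $(\delta,p)$-null.
\end{thm}

On a John domain the critical degeneracy is therefore $2-(d-d_H(\Gamma))/p$, where $d_H$ is the Hausdorff dimension. The theorem also decides the critical case, which can go either way (Example~\ref{xcantor}). For regular boundaries it gives the following.

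\begin{cor}\label{cmain}
Let $\Gamma$ be Ahlfors $s$-regular with $s\in\langle0,d\rangle$, and if $s\ge d-1$ suppose $\GJ\ne\emptyset$. Assume $(\ref{edeg})$ with $\delta\ge0$ and let $p\in[1,\infty\rangle$.

Then $h_0$ is $L_p$-unique if and only if $\delta\ge2-(d-s)/p$. In particular, for locally Lipschitz coefficients, $H_0$ is essentially self-adjoint if and only if $\delta\ge2-(d-s)/2$.
\end{cor}

A point of local uniformity belongs to $\GJ$ (Lemma~\ref{lgeo}). So the case $p=1$ of the corollary contains Theorem~1.1 of \cite{LR}. It also covers the planar Vicsek snowflake, to which that theorem does not apply. The cases $p>1$ establish Robinson's condition, including its endpoint, for measurable coefficients and independently of any Hardy constant. We do not obtain a characterization on completely arbitrary domains. Example~\ref{xgasket} shows that there the converse of Statement~I can fail, even if $\Gamma$ is Ahlfors regular.

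For the Laplacian on the complement of a closed null set the role of $\Capa_{2,p}$ is classical (see \cite{AH}, Section~2.7, and \cite{HKM}). Hinz, Masamune and Suzuki \cite{HMS} extended this to metric measure spaces, using gradient bounds on the semigroup to truncate potentials. The capacity which appears for $p=1$ also governs the boundary behaviour of censored stable processes \cite{BBC}. Gradient bounds are not available for measurable coefficients, and our main new tool, Lemma~\ref{lflux}, avoids them by using cut-off functions which depend on the solution.

\section{Preliminaries}\label{S2}

This section contains the criteria for Markov uniqueness that we need, a covering property of null sets and two lemmas on the sets $J_\sigma$. From now on $\beta=2-\delta$, and $c$ is a positive constant whose value may change from line to line.

If $u$ is a solution and $\zeta$ is Lipschitz with compact support in $\Omega$ then the test function $\zeta^2u$ gives the standard identity
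\begin{equation}\label{ecacc}
h(\zeta u)+\|\zeta u\|_2^2=\int_\Omega u^2\,\Theta(\zeta)\;.
\end{equation}
The first lemma is essentially due to Robinson and Sikora \cite{RS} (see also \cite{LR}, Proposition~2.1). We include a proof for measurable coefficients.

\begin{lemma}\label{lmark}
The following are equivalent.
\begin{enumerate}
\item $h_D=h_N$.
\item For each compact $F\subseteq\Gamma$ there are non-negative $\psi\in D(h_N)$, with $\|\psi\|_N$ arbitrarily small, such that $\psi\ge1$ on the intersection of $\Omega$ with a neighbourhood of $F$.
\item $h_0$ is $L_1$-unique.
\end{enumerate}
\end{lemma}
\begin{proof}
I$\Rightarrow$II. Take $\chi\in C_c^\infty(\Ri^d)$ equal to one near $F$, approximate $\chi|_\Omega$ by $\varphi\in C_c^\infty(\Omega)$ and set $\psi=|\chi-\varphi|$.

II$\Rightarrow$III. Let $\chi\in C_c^\infty(\Ri^d)$ and $F=\Gamma\cap\supp\chi$. The functions $\chi\,(1-\psi\wedge1)$ lie in $W^{1,2}(\Omega)$, have compact support in $\Omega$ and converge to $\chi|_\Omega$ as $\|\psi\|_N\to0$. So $D(h_D)$ contains $\chi|_\Omega$. Since $C$ is bounded it then contains the restriction of each function in $W^{1,2}(\Ri^d)$. If $u$ is a bounded solution, (\ref{ecacc}) and continuity give $\int u^2\zeta^2\le\int u^2\,\Theta(\zeta)$ for all $\zeta\in D(h_D)$. But $\zeta=e^{-\eps|x|}$ satisfies $\Theta(\zeta)\le\zeta^2/2$ for small $\eps$. Hence $u=0$.

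III$\Rightarrow$I. Let $R_D$, $R_N$ be the resolvents $(I+H_D)^{-1}$, $(I+H_N)^{-1}$ of the operators associated with the two Dirichlet forms. If $f\in L_2\cap L_\infty$ then $R_Nf-R_Df$ is a bounded solution. So $R_N=R_D$.
\end{proof}

The kernel $G_\alpha$ is positive, integrable and radially decreasing. If $\alpha<d$ it is comparable to $|x|^{\alpha-d}$ on bounded sets. The capacities are countably subadditive. We also use three standard results, in which $p\in\langle1,\infty\rangle$.
\begin{itemize}
\item[(C1)] A compact set $E$ has $\Capa_{\alpha,p}(E)>0$ if and only if it carries a non-zero positive measure $\mu$ with $G_\alpha*\mu\in L_q(\Ri^d)$ (\cite{AH}, Section~2.5).
\item[(C2)] Let $0<\alpha<d$, $t_0>0$ and let $\mu$ be a positive measure. If the function $x\mapsto\sup_{t\le t_0}t^{\alpha-d}\mu(B(x\,;t))$ is in $L_q(\Ri^d)$ then so is $G_\alpha*\mu$. This is the Muckenhoupt--Wheeden inequality (\cite{MW}; \cite{AH}, Section~3.6).
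\item[(C3)] If $\alpha p<d$ and $E$ has $\sigma$-finite $\ch^{d-\alpha p}$-measure then $\Capa_{\alpha,p}(E)=0$. If $E\ne\emptyset$ and $d_H(E)>d-\alpha p$ then $\Capa_{\alpha,p}(E)>0$ (\cite{AH}, Sections~2.6 and~5.1).
\end{itemize}
By (C3) the critical dimension for $(\delta,p)$-null sets is $d-\beta p$, both for $p=1$ and for $p>1$.

Given $\nu>1$, a function $v\ge0$ on $\Ri^d$ and a ball $D$, write
\[
[v]_D=\Big(|D|^{-1}\int_Dv^\nu\Big)^{1/\nu}.
\]
The next lemma follows from (C2) by Frostman's construction.

\begin{lemma}\label{lcover}
Let $p>1$, $\nu\in\langle1,q\rangle$ and $0\le v\in L_q(\Ri^d)$. Let $F\neq\emptyset$ be compact with $\Capa_{\beta,p}(F)=0$. Then for each $\eps>0$ there is a finite cover of $F$ by balls $B(x_i\,;\rho_i)$, with $x_i\in F$ and $\rho_i\le\eps$, such that
\[
\sum_i\rho_i^{\,d-\beta}\,[v]_{B(x_i;2\rho_i)}<\eps\;.
\]
\end{lemma}
\begin{proof}
By (C3) one has $\beta p\le d$, so $\beta<d$. Let ${\cal D}_k$ be the family of half-open dyadic cubes of side $2^{-k}$ which meet $F$. For $Q\in{\cal D}_k$ choose $x_Q\in Q\cap F$ and set
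\[
\rho_Q=2^{1-k}\sqrt d\;,\qquad \omega(Q)=\rho_Q^{\,d-\beta}\,[v]_{B(x_Q;2\rho_Q)}\;.
\]
Then $Q\subset B(x_Q\,;\rho_Q)$. Fix $k_0$ with $2^{1-k_0}\sqrt d\le\eps$ and suppose the lemma fails. Then $\sum\omega(Q)\ge\eps$ for each finite cover of $F$ by cubes from $\bigcup_{k\ge k_0}{\cal D}_k$.

Let $n\ge k_0$. Define $\omega_n=\omega$ on ${\cal D}_n$ and, for cubes of the levels $n-1,\dots,k_0$ in turn, $\omega_n(Q)=\omega(Q)\wedge\sum_{Q'}\omega_n(Q')$, where $Q'$ runs over the children of $Q$ which meet $F$. Each $\omega_n(Q)$ is the $\omega$-sum of a cover of $Q\cap F$. Hence $\sum_{Q\in{\cal D}_{k_0}}\omega_n(Q)\ge\eps$. We can therefore distribute the mass $\eps$ over ${\cal D}_{k_0}$, and then pass it from parents to children, so that each $Q$ receives at most $\omega_n(Q)$. Placing the mass of $Q\in{\cal D}_n$ at $x_Q$ gives a measure $\mu_n$ on $F$ of total mass $\eps$, with $\mu_n(Q)\le\omega(Q)$ at all levels from $k_0$ to $n$. Let $\mu$ be a weak limit of a subsequence of the $\mu_n$.

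Given $x\in\Ri^d$ and $t\le2^{-k_0}$, choose $k$ with $t\le2^{-k}<2t$. The ball $B(x\,;t)$ meets at most $3^d$ cubes $Q\in{\cal D}_k$, and for each of them $x\in B(x_Q\,;2\rho_Q)$. Since the ball is open,
\[
\mu(B(x\,;t))\le\limsup_{n\to\infty}\mu_n(B(x\,;t))\le c\,t^{d-\beta}\,({\cal M}(v^\nu)(x))^{1/\nu},
\]
where ${\cal M}$ is the uncentred maximal operator. As $q>\nu$ the function ${\cal M}(v^\nu)^{1/\nu}$ is in $L_q$. So $G_\beta*\mu\in L_q$ by (C2). This contradicts (C1).
\end{proof}

Next we localize a familiar representation formula for John domains (compare \cite{DD}).

\begin{lemma}\label{lpoint}
Let $\delta\in[0,2\rangle$ and $\sigma\ge1$. There is a $c>0$ such that each $\varphi\in W^{1,2}_{\rm loc}(\Omega)$ satisfies
\begin{equation}\label{epoint}
|\varphi(x)|\le c\int_{\Omega\cap B(x;4/\sigma)}G_{\beta/2}(x-y)\,\big(d_\Gamma^{\,\delta/2}|\nabla\varphi|+|\varphi|\big)(y)\,dy
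\end{equation}
for almost all $x\in J_\sigma$ with $d_\Gamma(x)\le1/\sigma$. If $\varphi$ is smooth there is no exceptional set.
\end{lemma}
\begin{proof}
Take a Whitney decomposition of $\Omega$ into closed cubes with $\diam Q\le{\rm dist}(Q,\Gamma)\le4\diam Q$ (\cite{Ste}, Chapter~VI). Touching cubes have comparable size and the dilates $Q^*=\frac98Q\subset\Omega$ have bounded overlap. Stop the path from $x$ when it first reaches distance $1/\sigma$. Among the cubes which it meets choose distinct $Q_0,\dots,Q_m$, with consecutive cubes touching, such that $Q_0$ contains $x$ and $Q_m$ contains the endpoint. Let $\ell_i=\diam Q_i$. Then $\ell_i\le2/\sigma$, so $Q_i^*\subset B(x\,;4/\sigma)$. Moreover $\ell_m\ge(5\sigma^2)^{-1}$, and the cone condition gives
\begin{equation}\label{echain}
|x-y|\le c\,\ell_i\le c'\,d_\Gamma(y)\qquad\mbox{for }y\in Q_i^*\;.
\end{equation}
Let $\varphi_i$ be the mean of $\varphi$ over $Q_i^*$. At a Lebesgue point $x$ the usual potential estimate on a cube and the Poincar\'e inequality give
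\[
|\varphi(x)-\varphi_0|\le c\int_{Q_0^*}\frac{|\nabla\varphi(y)|}{|x-y|^{d-1}}\,dy\;,\qquad
|\varphi_i-\varphi_{i+1}|\le c\,\ell_i^{\,1-d}\int_{Q_i^*\cup Q_{i+1}^*}|\nabla\varphi|\;.
\]
Also $|\varphi_m|\le c\int_{Q_m^*}|\varphi|$. By (\ref{echain}),
\[
\ell_i^{\,1-d}\le c\,|x-y|^{1-d}\le c'\,|x-y|^{\beta/2-d}\,d_\Gamma(y)^{\delta/2}\qquad\mbox{for }y\in Q_i^*\;.
\]
Both $1$ and $|x-y|^{\beta/2-d}$ are at most $c\,G_{\beta/2}(x-y)$ when $|x-y|\le4$. Summing over $i$ and using the bounded overlap gives (\ref{epoint}).
\end{proof}

Finally we check that the hypotheses of \cite{LR} produce points of $\GJ$. The second statement is known in global form, and the argument with parallel segments is borrowed from \cite{DFM}, Chapter~2.

\begin{lemma}\label{lgeo}
Let $z\in\Gamma$. Each of the following conditions implies $z\in\GJ$.
\begin{enumerate}
\item $\Omega_{z,R}$ is $\Omega$-uniform for some $R>0$.
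\item $\Gamma$ is Ahlfors $s$-regular with $s\in\langle0,d-1\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
I. Fix $y\in\Omega_{z,R}$ and set $\rho=|y-z|/4$. If $x\in\Omega_{z,\rho}$ then $|x-y|\ge3\rho$. Follow the uniform curve from $x$ towards $y$ until it first reaches distance $\rho$ from $x$. On this arc $|w-x|\le|w-y|$. Hence $x\in J_{\sigma\vee\rho^{-1}}$.

II. Let $\xi\in\Gamma\cap B(z\,;1)$ and $r,\tau\in\langle0,1]$. By regularity the set $N_\tau=\{y\in B(\xi\,;5r):d_\Gamma(y)<\tau r\}$ is covered by at most $c\,\tau^{-s}$ balls of radius $2\tau r$. So its volume is at most $c\,\tau^{d-s}r^d$, and its projection on any hyperplane has measure at most $c\,\tau^{d-1-s}r^{d-1}$. By the first bound there is an $\eps\in\langle0,1/2]$, independent of $\xi$ and $r$, such that the shell $r\le|y-\xi|\le2r$ contains a point with $d_\Gamma\ge2\eps r$. By the second we can fix $\tau\le\eps$ so that no projection of $N_\tau$ contains a $(d-1)$-dimensional ball of radius $\eps r$.

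Now let $x\in\Omega_{z,1/4}$, let $\xi$ be a nearest point of $\Gamma$ and set $r_j=2^jd_\Gamma(x)$. For each $j$ with $r_j\le1$ choose a point $x_j$ as above in the shell with $r=r_j$, taking $x_0=x$. There is a vector $e$, orthogonal to $x_{j+1}-x_j$ and with $|e|<\eps r_j$, such that the segment from $x_j+e$ to $x_{j+1}+e$ misses $N_\tau$. On the polygon with vertices $x_j$, $x_j+e$, $x_{j+1}+e$, $x_{j+1}$ one has $d_\Gamma(w)\ge\tau r_j$ and $|w-x|\le6r_j$. The union of these polygons avoids $\Gamma$, so it lies in $\Omega$, and it reaches distance $1/4$ from $x$. Thus $x\in J_{6/\tau}$.
\end{proof}

\section{Markov uniqueness and $L_p$-uniqueness}\label{S3}

We now prove Theorem~\ref{tmain}, first the sufficient condition and then the two necessary conditions. All three are established in a local form which is used again in Section~\ref{S4}.

The key lemma bounds the mass of a solution by a sum of separate contributions, one for each member of a family of cut-off functions. It needs no information on the gradient of the solution or on the overlap of the cut-offs. Test functions depending on the solution were used in removability problems by Serrin \cite{Ser}, and sums over covers by Harvey and Polking \cite{HP}.

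\begin{lemma}\label{lflux}
Let $u$ be a solution and let $v=u\vee0$, extended by zero to $\Ri^d$. Assume $v\in L_{\nu,\rm loc}(\Ri^d)$ with $\nu>1$. Let $\zeta_0,\dots,\zeta_m\colon\Ri^d\to[0,1]$ be Lipschitz functions with $\Theta(\zeta_i)\le a_i{\bf 1}_{D_i}$ on $\Omega$, where the $D_i$ are balls. If the restriction of $\zeta=\min_i\zeta_i$ to $\Omega$ has compact support in $\Omega$ then
\begin{equation}\label{eflux}
\int_{\{\zeta=1\}}v\le\frac{2^\nu}{\nu-1}\sum_{i=0}^ma_i\,|D_i|\,[v]_{D_i}\;.
\end{equation}
\end{lemma}
\begin{proof}
First let $\eta\in W^{1,2}(\Omega)$ be bounded and non-negative with compact support in $\Omega$. Test the equation for $u$ with $\eta\,(1\wedge\eps^{-1}v)$, discard the non-negative term $\eps^{-1}\int_{\{0<u<\eps\}}\eta\,\Theta(u)$ and let $\eps\to0$. This gives
\begin{equation}\label{esub}
\int_\Omega v\,\eta\le-\int_\Omega\Theta(v,\eta)\;.
\end{equation}

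Secondly, set $g(t)=1-(1+t)^{1-\nu}$ for $t\ge0$ and $\Psi(t)=0\vee(t-1)\wedge1$. Choose $\lambda_i>[v]_{D_i}$ and define
\[
\eta_i=\Psi\big(2\zeta_i+g(v/\lambda_i)\big)\;,\qquad\eta=\min_i\eta_i
\]
on $\Omega$. These functions are in $W^{1,2}_{\rm loc}(\Omega)$. Since $0\le g<1$ one has $\eta_i=0$ where $\zeta_i=0$ and $\eta_i=1$ where $\zeta_i=1$. So $\eta$ is admissible in (\ref{esub}) and equals one where $\zeta=1$.

Thirdly, let $k_i=\lambda_i^{-1}g'(v/\lambda_i)>0$. At almost every point either $\nabla\eta_i=0$ or $\nabla\eta_i=2\nabla\zeta_i+k_i\nabla v$. In the second case
\[
-\Theta(v,\eta_i)=-2\,\Theta(v,\zeta_i)-k_i\,\Theta(v)\le k_i^{-1}\Theta(\zeta_i)
\]
by the Cauchy--Schwarz inequality. Hence in both cases
\[
-\Theta(v,\eta_i)\le(\nu-1)^{-1}a_i\,\lambda_i\,(1+v/\lambda_i)^\nu\,{\bf 1}_{D_i}\;.
\]
The right hand sides are non-negative, and almost everywhere $\nabla\eta$ equals one of the $\nabla\eta_i$. Therefore $-\Theta(v,\eta)$ is bounded above by the sum of the right hand sides. But $\int_{D_i}(1+v/\lambda_i)^\nu\le2^\nu|D_i|$ by Minkowski's inequality. Insert this in (\ref{esub}) and let $\lambda_i$ decrease to $[v]_{D_i}$.
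\end{proof}

\begin{prop}\label{psuff}
Let $p\in[1,\infty\rangle$. Suppose $\Gamma$ is the union of countably many non-empty compact sets $F_1,F_2,\dots$ and that there are $\delta_j\in[0,2\rangle$ and $b_j>0$ such that $F_j$ is $(\delta_j,p)$-null and
\begin{equation}\label{eupper}
C\le b_j\,d_{F_j}^{\,\delta_j}\,I
\end{equation}
almost everywhere near $F_j$. Then $h_0$ is $L_p$-unique.
\end{prop}
\begin{proof}
Since $C$ is bounded we may increase $b_j$ so that (\ref{eupper}) holds on all of $\Omega$. Set $\beta_j=2-\delta_j$.

\smallskip
\emph{The case $p=1$.} Fix $j$ and omit it from the notation. There are $f\ge0$, with $\|f\|_2$ arbitrarily small, such that $\phi=G_{\beta/2}*f\ge2$ on $F$. By lower semicontinuity $\phi>1$ near $F$. If $\delta=0$ set $\psi=\phi$, so that $\|\psi\|_N\le c\,\|f\|_2$. If $\delta>0$ we smooth $\phi$ on the scale $\rho=d_F/2$, as in the usual extension theorems. Fix a non-negative $\vartheta\in C_c^\infty(B(0\,;1))$ with integral one and set
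\[
\psi(x)=\rho(x)^{-d}\int\vartheta\big((y-x)/\rho(x)\big)\,\phi(y)\,dy\qquad(x\notin F)\;.
\]
Then $\psi$ is locally Lipschitz off $F$ and $\psi\ge1$ near $F$. Moreover $0\le\psi\le c\,{\cal M}\phi$, so $\|\psi\|_2\le c\,\|f\|_2$. The $x$-gradient of the kernel is bounded by $c\,\rho(x)^{-d-1}$ and has $y$-integral zero. Hence
\[
|\nabla\psi(x)|^2\le c\,\rho(x)^{-d-2}\int_{B(x;\rho(x))}|\phi(y)-\phi(x)|^2\,dy\;.
\]
Now (\ref{eupper}) and Plancherel's theorem, with $\beta\in\langle0,2\rangle$, give
\[
h(\psi)\le c\iint\frac{|\phi(y)-\phi(x)|^2}{|x-y|^{d+\beta}}\,dx\,dy\le c\,\|f\|_2^2\;.
\]
Thus for each $\eps>0$ and each $j$ there is a $\psi_j\ge0$ with $\psi_j\ge1$ near $F_j$ and $\|\psi_j\|_N\le2^{-j}\eps$. For a compact subset of $\Gamma$ a finite sum of the $\psi_j$ verifies Condition~II of Lemma~\ref{lmark}.

\smallskip
\emph{The case $p>1$.} Let $u\in L_q(\Omega)$ be a solution and $v=u\vee0$. Fix $\nu\in\langle1,q\rangle$ so close to one that $\tau=2-d(1-1/\nu)>0$. Let $R\ge1$ and $\eps>0$.

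By Lemma~\ref{lcover} each $F_j$ has a finite cover by balls $B(x\,;\rho)$, with $x\in F_j$ and $\rho\le\eps$, for which $b_j\sum\rho^{\,d-\beta_j}[v]_{B(x;2\rho)}\le2^{-j}\eps$. From all these balls select finitely many, $B(x_i\,;\rho_i)$ with $1\le i\le m$, which cover $\Gamma\cap\overline{B(0\,;2R)}$. Set
\[
\zeta_0(x)=0\vee(2-|x|/R)\wedge1\;,\qquad\zeta_i(x)=0\vee(|x-x_i|/\rho_i-1)\wedge1\;.
\]
Lemma~\ref{lflux} applies with $D_0=B(0\,;2R)$, $a_0=\|C\|_\infty R^{-2}$, $D_i=B(x_i\,;2\rho_i)$ and $a_i=4\,b_j\,\rho_i^{-\beta_j}$, where $j$ labels the cover from which the $i$-th ball was taken. The terms with $i\ge1$ in (\ref{eflux}) add up to at most $c\,\eps$. Moreover $\zeta=1$ at all points of $B(0\,;R)$ with $d_\Gamma\ge2\eps$. Letting $\eps\to0$ we find that $m(R)=\int_{B(0;R)}v$ satisfies
\[
m(R)\le c\,R^{-\tau}\,\|v\|_{L_\nu(B(0;2R))}\le c\,R^{-\tau}\,m(2R)^\theta\,\|v\|_q^{1-\theta}\;,
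\]
where $\theta\in\langle0,1\rangle$ is defined by $1/\nu=\theta+(1-\theta)/q$ and $c$ is independent of $R$.

H\"older's inequality gives $m(R)\le c\,R^d$ for $R\geq1$. After $n$ applications of the last estimate this improves to $m(R)\le c_nR^{\theta^nd-\tau}$. For large $n$ the exponent is negative. As $m(R)$ increases with $R$ it follows that $v=0$. The same argument applies to $-u$, so $u=0$.
\end{proof}

We turn to the necessary conditions. For Markov uniqueness Lemma~\ref{lpoint} is all that is needed.

\begin{prop}\label{pvis}
Let $V\subseteq\Ri^d$ be open, $\delta\in[0,2\rangle$ and $C\ge a\,d_\Gamma^{\,\delta}I$ on $\Omega\cap V$ with $a>0$. If $h_0$ is Markov unique then $\Gv\cap V$ is $(\delta,1)$-null.
\end{prop}
\begin{proof}
The set $\Gv\cap V$ is the union, over the integers $\sigma\ge1$, of the compact sets
\[
E=\{z\in\Gamma\cap\overline{J_\sigma}:|z|\le\sigma,\ B(z\,;5/\sigma)\subseteq V\}\;.
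\]
Fix $\sigma$ and take $\chi\in C_c^\infty(\Ri^d)$ equal to one near $E$. Since $h_D=h_N$ there are $\varphi\in C_c^\infty(\Omega)$ for which $\psi=\chi-\varphi$ has arbitrarily small norm $\|\psi\|_N$. Set $f=(\Theta(\psi)^{1/2}+|\psi|){\bf 1}_\Omega$. Each $z\in E$ is a limit of points $x\in J_\sigma$ with $\psi(x)=1$, and at these points (\ref{epoint}) gives $1\le c\,(G_{\beta/2}*f)(x)$. Since $f$ is bounded, $G_{\beta/2}*f$ is continuous. So the inequality holds at $z$. Therefore $\Capa_{\beta/2,2}(E)\le c\,\|\psi\|_N^2$ with $c$ independent of $\psi$, and the capacity is zero.
\end{proof}

For $p>1$ we construct a solution dominated by the potential of a measure on the boundary. The Green function estimate in the first two steps adapts the truncation and iteration methods of Stampacchia and Moser, as used in \cite{GW}.

\begin{prop}\label{pjohn}
Let $V\subseteq\Ri^d$ be open, $p\in\langle1,\infty\rangle$, $\delta\in[0,2\rangle$ and $a\,d_\Gamma^{\,\delta}I\le C\le b\,d_\Gamma^{\,\delta}I$ on $\Omega\cap V$ with $a,b>0$. If $h_0$ is $L_p$-unique then $\GJ\cap V$ is $(\delta,p)$-null.
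\end{prop}
\begin{proof}
Suppose $\GJ\cap V$ is not null. By countable subadditivity there are $z\in\Gamma$, $\sigma\ge1$ and $R\in\langle0,1/\sigma]$ such that $\Omega_{z,R}\subseteq J_\sigma$, $B(z\,;5/\sigma)\subseteq V$ and the set $E=\Gamma\cap\overline{B(z\,;R/2)}$ is not null. By (C1) there is a probability measure $\mu$ on $E$ with $G_\beta*\mu\in L_q$.

If $\beta<d$ let $\kappa=d/(d-\beta)$. Otherwise choose $\kappa>1$ so large that $\beta q/(\kappa-1)<d$. Set $\alpha=\beta/(\kappa-1)$, so that $\alpha=d-\beta$ in the first case. In both cases
\[
U(x)=\int|x-\xi|^{-\alpha}\,d\mu(\xi)
\]
belongs to $L_{q,\rm loc}(\Ri^d)$. By the Sobolev embedding theorem convolution with $G_{\beta/2}$ maps $L_2$ into $L_{2\kappa}$. So Lemma~\ref{lpoint} gives
\begin{equation}\label{esob}
\|\varphi\|_{L_{2\kappa}(\Omega_{z,R})}\le c\,\|\varphi\|_N\qquad(\varphi\in D(h_N))\;.
\end{equation}
We construct a non-zero solution in $L_q(\Omega)$ in four steps.

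\smallskip
\emph{Step 1: level sets.} Let $f$ be a bounded probability density on $\Omega$ and $w=R_Nf$. Then $w\in D(h_N)$ is bounded and non-negative, $\|w\|_1\le1$ and
\begin{equation}\label{ew}
h(w,\varphi)+(w,\varphi)=(f,\varphi)\qquad(\varphi\in D(h_N))\;.
\end{equation}
The choice $\varphi=w\wedge t$ gives $\|w\wedge t\|_N^2\le t$. Hence $|\{w>t\}\cap\Omega_{z,R}|\le c\,t^{-\kappa}$ by (\ref{esob}), and
\begin{equation}\label{elevel}
\int_{\Omega_{z,R}}(w-t)_+\le c\,t^{1-\kappa}\qquad(t>0)\;.
\end{equation}
Here and below the constants are independent of $f$.

\smallskip
\emph{Step 2: a pointwise bound.} Assume in addition that $f$ vanishes outside $B(\xi\,;\eps)$, where $\xi\in E$ and $\eps\le R/8$. We claim that, uniformly in $\xi$ and $\eps$,
\begin{equation}\label{egreen}
w(x)\le c\,(1+|x-\xi|^{-\alpha})\qquad\mbox{for almost all $x\in\Omega$ with }|x-\xi|\ge3\eps\;.
\end{equation}
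Let $r\in[\eps,R/8]$ and $v=(w-r^{-\alpha})_+$. For $\tau\in[0,1]$ set
\[
A_\tau=\{x\in\Omega:(2-\tau)r<|x-\xi|<(3+\tau)r\}\;.
\]
Then $A_1\subseteq\Omega_{z,R}$, and on $A_1$ one has $f=0$ and $C\le c\,r^\delta I$. For $\tau<\tau'$ take a radial cut-off $\zeta$ which is one on $A_\tau$, vanishes on $\Omega\backslash A_{\tau'}$ and satisfies $\zeta^2+\Theta(\zeta)\le c\,(\tau'-\tau)^{-2}r^{-\beta}$. For $n\ge1$, (\ref{ew}) gives $h(w,\zeta^2v^{2n-1})\le0$. Since $n^2\le n(2n-1)$, expansion of both sides shows that
\[
h(\zeta v^n)\le n\,h(w,\zeta^2v^{2n-1})+\int_\Omega v^{2n}\Theta(\zeta)\le\int_\Omega v^{2n}\Theta(\zeta)\;.
\]
So by (\ref{esob}), with $c$ independent of $n$,
\[
\|v^n\|^2_{L_{2\kappa}(A_\tau)}\le c\,(\tau'-\tau)^{-2}r^{-\beta}\,\|v^n\|^2_{L_2(A_{\tau'})}\;.
\]
Apply this with $n=\kappa^j$, $j\geq0$, on nested shells with gaps $2^{-j-1}(\tau'-\tau)$. Since $\kappa'=\sum_{j\ge0}\kappa^{-j}$ satisfies $\beta\kappa'=\alpha\kappa$, one obtains
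\[
\|v\|^2_{L_\infty(A_\tau)}\le c\,(\tau'-\tau)^{-2\kappa'}r^{-\alpha\kappa}\int_{A_{\tau'}}v^2\;.
\]
But $\int_{A_1}v\le c\,r^{\alpha\kappa-\alpha}$ by (\ref{elevel}). Hence the bounded sequence $S_j=\|v\|_{L_\infty(A_{1-2^{-j}})}$ satisfies $S_j^2\le c\,4^{j\kappa'}r^{-\alpha}S_{j+1}$. Iteration gives $S_0\le c\,r^{-\alpha}$.

Thus $w\le M$ on $A_0$, where $M=c\,r^{-\alpha}$. Consequently the function $\varphi$ which equals $(w-M)_+$ for $|x-\xi|>2r$, and zero elsewhere, belongs to $D(h_N)$. Inserting it in (\ref{ew}) gives $\|\varphi\|_N=0$. So $w\le c\,r^{-\alpha}$ for $|x-\xi|>2r$, and (\ref{egreen}) follows by varying $r$.

\smallskip
\emph{Step 3: a solution in $L_q$.} Let $\eps_k\to0$ with $0<\eps_k\le R/18$. For each $k$ partition $E$ into finitely many Borel sets $E_i\subseteq B(\xi_i\,;\eps_k)$ with $\xi_i\in E$. Choose bounded probability densities $f_{k,i}$ on $\Omega\cap B(\xi_i\,;\eps_k)$ and set
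\[
f_k=\sum_i\mu(E_i)\,f_{k,i}\;,\qquad u_k=R_Nf_k\;.
\]
If $d_E(x)\ge3\eps_k$ and $\xi\in E_i$ then $|x-\xi|\le2|x-\xi_i|$. So (\ref{egreen}) gives
\begin{equation}\label{edom}
u_k\le c\,(1+U)\qquad\mbox{on }\{x\in\Omega:d_E(x)\ge3\eps_k\}\;.
\end{equation}
On any compact subset of $\Omega$, and for large $k$, the $u_k$ are therefore uniformly bounded and $f_k=0$. By the local identity (\ref{ecacc}) a subsequence converges weakly in $W^{1,2}_{\rm loc}(\Omega)$, and almost everywhere, to a solution $u$. It satisfies $0\le u\le c\,(1+U)$ and $\|u\|_1\le1$. Since $U$ is locally in $L_q$ and is bounded outside $B(z\,;R)$, one has $u\in L_q(\Omega)$.

\smallskip
\emph{Step 4: the solution is not zero.} Suppose $u=0$. Take $\chi\in C_c^\infty(B(z\,;R))$ equal to one on $B(z\,;3R/4)$. By (\ref{ew}),
\begin{equation}\label{eone}
1=(f_k,\chi)=h(u_k,\chi)+(u_k,\chi)\;.
\end{equation}
The $u_k$ are uniformly integrable on $\Omega_{z,R}$ by (\ref{elevel}), so $(u_k,\chi)\to0$ along the subsequence. Next take $\zeta\in C_c^\infty(\Ri^d)$ equal to zero on $B(z\,;2R/3)$ and to one near $\supp\nabla\chi$. Then $\zeta f_k=0$, and (\ref{ew}) with $\varphi=\zeta^2u_k$ gives $h(\zeta u_k)\le\int u_k^2\,\Theta(\zeta)$. By (\ref{edom}) the $u_k$ are uniformly bounded on $\Omega\cap\supp\zeta$, so this integral tends to zero. Hence $h(u_k,\chi)=h(\zeta u_k,\chi)\to0$. This contradicts (\ref{eone}).
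\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
Fix $z\in\Gamma$ and let $F_j=\Gamma\cap\overline{B(z\,;j)}$. Since $d_\Gamma\le d_{F_j}$, the upper bound in (\ref{edeg}) gives (\ref{eupper}) with $\delta_j=\delta$. So Statement~I follows from Proposition~\ref{psuff}. Statement~II, and Statement~III for $p>1$, follow from Propositions~\ref{pvis} and \ref{pjohn} with $V=B(z\,;j)$. Statement~III for $p=1$ follows from Statement~II and Lemma~\ref{lmark}, because $\GJ\subseteq\Gv$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cmain}]
Let $\delta_c=2-(d-s)/p$. Suppose $\delta\ge\delta_c$ and set $\delta'=\delta_c\vee0$. Then $\delta'<2$, the upper bound in (\ref{edeg}) holds with $\delta'$, and $0<s\le d-(2-\delta')p$. As $\ch^s$ is locally finite on $\Gamma$, (C3) shows that $\Gamma$ is $(\delta',p)$-null. So $h_0$ is $L_p$-unique by Statement~I.

Suppose $0\le\delta<\delta_c$. The set $\GJ$ is non-empty, by hypothesis or by Lemma~\ref{lgeo}. Being relatively open it has dimension $s>d-(2-\delta)p$. So it is not $(\delta,p)$-null, and uniqueness fails by Statement~III.
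\end{proof}

\section{General boundaries}\label{S4}

Because the propositions of Section~\ref{S3} are local, the order of degeneracy may vary along the boundary. In \cite{LR}, Section~4, this was allowed for Markov uniqueness when $\Gamma$ consists of separated regular components or of finitely many regular faces. The following result requires neither separation, finiteness nor regularity.

\begin{thm}\label{tgen}
Let $p\in[1,\infty\rangle$. Suppose $\Gamma$ is the union of countably many faces $\Gamma_{\!j}=\Gamma\cap V_j$, with $V_j$ open, and countably many compact edges $F_k$. Assume the following.
\begin{enumerate}
\item For each $j$ one has $\Gamma_{\!j}\subseteq\GJ$, and $C$ is comparable to $d_\Gamma^{\,\delta_j}I$ on $\Omega\cap V_j$ for some $\delta_j\in[0,2\rangle$.
\item For each $k$ there are $\delta_k'\in[0,2\rangle$ and $b_k>0$ such that $F_k$ is $(\delta'_k,p)$-null and $C\le b_k\,d_{F_k}^{\,\delta'_k}I$ near $F_k$.
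\end{enumerate}
Then $h_0$ is $L_p$-unique if and only if each $\Gamma_{\!j}$ is $(\delta_j,p)$-null. For $p=1$ one may replace $\GJ$ by $\Gv$.
\end{thm}
\begin{proof}
Necessity follows from Propositions~\ref{pvis} and \ref{pjohn} with $V=V_j$. For sufficiency write each face as a countable union of compact sets $F$. Near such a set $C\le c\,d_\Gamma^{\,\delta_j}I\le c\,d_F^{\,\delta_j}I$. Now apply Proposition~\ref{psuff} to these sets together with the edges.
\end{proof}

\section{Illustrations and examples}\label{S5}

We assume (\ref{edeg}) and $d\ge2$. A Lipschitz domain has $\GJ=\Gamma$ and $s=d-1$. So $h_0$ is $L_p$-unique exactly when $\delta\ge2-1/p$, and the criterion for self-adjointness is $\delta\ge3/2$. The interior and exterior of the von Koch snowflake are uniform domains whose boundary is regular with $s=\log4/\log3$. There the criterion for self-adjointness is $\delta\ge1+\log2/\log3$.

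Our first two examples lie outside the scope of \cite{LR} even for $p=1$. In the first the uniformity fails, and in the second the regularity.

\begin{exam}[The planar Vicsek snowflake]\label{xvicsek}
Fix $\lambda\in\langle0,1/2\rangle$. Replace the unit square by its four corner squares of side $\lambda$ and its central square of side $1-2\lambda$, and iterate. The limit $\Gamma$ is a continuum which does not separate the plane. It is Ahlfors $s$-regular with $4\lambda^s+(1-2\lambda)^s=1$. The domain $\Omega=\Ri^2\backslash\Gamma$ has no point of local uniformity (\cite{LR}, Section~5).

However, $\Gamma$ has bounded turning, i.e.\ any $x,y\in\Gamma$ lie in a subcontinuum of diameter at most $c\,|x-y|$. To see this let $T$ be a smallest square of the construction which contains both points. If they lie in disjoint children of $T$ then $\Gamma\cap T$ will do. Otherwise the two children occupy opposite quadrants at a common corner $v$, so $|x-y|\ge|x-v|\vee|y-v|$. If $x\ne v$, the smallest square of the construction containing $x$ and $v$ has diameter at most $c\,|x-v|$, and it meets $\Gamma$ in a continuum. The same holds for $y$.

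A simply connected domain in the Riemann sphere whose complement has bounded turning is a John domain (\cite{NV}, Section~4). Hence $\GJ=\Gamma$, and $h_0$ is $L_p$-unique exactly when $\delta\ge2-(2-s)/p$. In particular Markov uniqueness is equivalent to $\delta\ge s$.
\end{exam}

\begin{exam}[Irregular Cantor dust]\label{xcantor}
Fix $s\in\langle0,d\rangle$ and $\theta\in\Ri$. Let $\Gamma\subset\Ri^d$ be the Cantor set whose $k$-th stage consists of $2^{kd}$ corner cubes of side $\ell_k$, where $2\ell_{k+1}<\ell_k$ for all $k$ and $\ell_k^{\,s}=2^{-kd}k^\theta$ for large $k$. Then $d_H(\Gamma)=s$, but $\Gamma$ is not Ahlfors regular if $\theta\ne0$. It is uniformly disconnected, so $\Omega=\Ri^d\backslash\Gamma$ is uniform (\cite{LR}, Section~3).

For $p>1$ and $d-\alpha p=s$ one has $\Capa_{\alpha,p}(\Gamma)=0$ if and only if $\sum_k(2^{kd}\ell_k^{\,s})^{1-q}=\infty$ (\cite{AH}, Section~5.3). Suppose $\delta=2-(d-s)/p\ge0$. By Theorem~\ref{tmain}, $h_0$ is $L_p$-unique exactly when $\theta\le p-1$ if $p>1$, and exactly when $\theta\le1$ if $p=1$. So the dimension does not decide the critical case.
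\end{exam}

The last example shows that Ahlfors regularity alone is not enough for Corollary~\ref{cmain} or for Theorem~1.1 of \cite{LR}.

\begin{exam}[A gasket with narrow gates]\label{xgasket}
Let $S\subset\Ri^2$ be the Sierpi\'nski gasket of unit side and $s=\log3/\log2$. A cell of level $m$ is one of the $3^m$ solid triangles of side $2^{-m}$ in its construction. Let $U_0$ be the unbounded component of $\Ri^2\backslash S$, and list the bounded components $U_1,U_2,\dots$ in order of non-increasing size. Choose a vertex $v_j$ of $U_j$. It lies on the boundary of some $U_i$ with $i<j$. Set $m_1=1$ and $m_{j+1}=4^{m_j}$, and for each $j\geq1$ delete the two cells of level $m_j$ which contain $v_j$. Call a cell retained if it is not contained in a deleted cell. Let $K_m$ be the union of the retained cells of level $m$, and set $\Gamma=\bigcap_mK_m$ and $\Omega=\Ri^2\backslash\Gamma$.

The open set $\Omega$ contains all the $U_j$ and all the $v_j$, and $\bigcup_jU_j$ is dense. So $\Omega$ is a domain with boundary $\Gamma$. In a retained cell of level $m$ the deleted cells carry at most the fraction $2\sum_{m_j>m}3^{m-m_j}<3/4$ of the $\ch^s$-measure of $S$. Hence $\Gamma$ is Ahlfors $s$-regular. The formula of Corollary~\ref{cmain} would make Markov uniqueness equivalent to $\delta\ge s$. We show that for $C=(d_\Gamma\wedge1)^\delta I$ it holds for all $\delta\ge1$.

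Let $K=K_{m_j}$ and $\eps=2^{-m_{j+1}}$. Each point of $\partial K$ lies on a side of a retained cell of level $m_j$, hence in a retained cell of level $m_{j+1}-1$, hence within $2\eps$ of $\Gamma$. So $C\le d_\Gamma I\le3\,d_KI$ wherever $d_K\ge\eps$. Moreover $|\{0<d_K<t\}|\le c\,3^{m_j}t$ for $t\le1$. Define $\psi=1$ where $d_K\le\eps$, $\psi=0$ where $d_K\ge\eps^{1/2}$, and $\psi=2\log d_K/\log\eps-1$ in between. Then $\psi=1$ near $\Gamma$ and
\[
h(\psi)\le\frac c{|\log\eps|^2}\int_{\{\eps<d_K<\eps^{1/2}\}}d_K^{-1}\le\frac{c\,3^{m_j}}{|\log\eps|}\le c\,(3/4)^{m_j}\;.
\]
In addition $\|\psi\|_2^2\le|K|+c\,3^{m_j}\eps^{1/2}$. Both bounds tend to zero as $j\to\infty$. So $h_0$ is Markov unique by Lemma~\ref{lmark}, although for $\delta\in[1,s\rangle$ the boundary is not $(\delta,1)$-null.
\end{exam}

\end{document}
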